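# Behavioral Foundations of Divergence Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract:** Divergence preferences evaluate an act by its lowest expected utility after adding a penalty, which is an $f$-divergence from a reference prior. Maccheroni, Marinacci, and Rustichini introduced them in 2006 but axiomatized only the larger variational class. We characterize them on every finite space with at least four states by one further axiom, *Consistent Odds*. The prior is subjective, and the divergence need not be smooth, strictly convex, or finite. The result extends to arbitrary state spaces when the benchmark prior is unique. We also characterize $\alpha$-divergence preferences and monotone mean–variance preferences.

## 1 Introduction

A decision maker (DM) who distrusts her best estimate $\mu$ is often assumed to rank acts by
$$
V(f)=\min_{\pi\in\Delta(S)}\Big\{\sum_s\pi(s)u(f(s))+D_\phi(\pi\|\mu)\Big\},\qquad D_\phi(\pi\|\mu)=\sum_s\mu(s)\,\phi\Big(\frac{\pi(s)}{\mu(s)}\Big),\tag{1}
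$$
where $\phi$ is convex. These *divergence preferences* include:

- (i) the multiplier criterion of Hansen and Sargent (2001), where $D_\phi$ is a multiple of relative entropy;
- (ii) monotone mean–variance preferences (Maccheroni, Marinacci, Rustichini, and Taboga, 2009), where $\phi$ is quadratic;
- (iii) expected shortfall, where $\phi$ is zero up to a threshold and infinite beyond it.

Which preferences have the form (1) for some $\mu$ and $\phi$? Maccheroni, Marinacci, and Rustichini (2006, henceforth MMR) characterized the class with an arbitrary convex penalty. Strzalecki (2011) characterized case (i). Recently, Blier-Wong, Lauzier, and Van Oosten (2026) characterized the corresponding risk measures when the probability is given and the functional depends only on distributions. The question has remained open for preferences over acts, where $\mu$ must be inferred. On a finite space, even knowing $\mu$ does not reduce it to their setting. For a generic prior, distinct acts have distinct distributions, so dependence on distributions alone is no restriction.

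Our answer builds on an idea from belief updating. Dominiak, Kovach, and Tserenjigmid (2025, henceforth DKT) study a DM who learns that the true distribution lies in a set and moves to the point of that set nearest her prior. They test her distance on *$\beta$-events*, the sets of distributions giving an event probability $\beta$. If she always rescales her prior proportionally, first-order conditions force the components of a smooth separable distance to be rescaled copies of one function.

Three obstacles stand between this idea and (1). We observe one preference and no updating. We cannot assume that the penalty is separable or smooth. Finally, proportional updating determines the components only on part of the simplex, and Proposition 2 shows that the gap is real.

We remove the first obstacle by reading a set of distributions as a market. The DM's behavior when she can trade in that market reveals the minimum-penalty distributions in the set. We remove the other two by comparing choices across markets.

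For example, suppose a claim on state $r$ costs $.30$ in one market and $.25$ in another, yet the DM holds the same amount of it in both. She is then aiming at a weakly higher payoff level in the first market. Suppose she nevertheless holds less of state $s$, priced at $.20$ in the first market, than of state $t$, priced at $.10$ in the second. Then $s$ is the worse bargain, so she considers it at most twice as likely as $t$. **Consistent Odds** requires that such inferences never conflict.

Our main result is that **a variational preference on at least four states is a divergence preference if and only if it satisfies Consistent Odds**. The statement fails with three states. We also show that a scaling axiom on $\beta$-events characterizes $\alpha$-divergence preferences. One case gives what is, to our knowledge, **the first axiomatization of monotone mean–variance preferences over acts**: halving both the price of an event and the stakes on it leaves rankings unchanged.

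Section 2 presents the model and Section 3 the main characterization. Section 4 studies trade on $\beta$-events. Section 5 treats infinite state spaces, and Section 6 discusses related work. Proofs are in Appendix A.

## 2 Model

### 2.1 Basic Setup

Until Section 5, $S$ is finite. An act $f$ assigns a simple lottery over prizes to each state, and lotteries $\ell$ are identified with constant acts. The act $fEg$ equals $f$ on $E$ and $g$ elsewhere. The primitive is one preference $\succsim$ over acts. An event $E$ is *null* if $fEg\sim g$ for all $f,g$.

A preference is *variational* if it is represented by $f\mapsto V(u\circ f)$, where
$$
V(x)=\min_{\pi\in\Delta(S)}\{\pi\cdot x+c(\pi)\},\qquad x\in\mathbb R^S. \tag{2}
$$
Here $u$ is affine with range $\mathbb R$, and $c:\Delta(S)\to[0,\infty]$ is convex and lower semicontinuous with minimum zero. Given $u$, the penalty is unique: $c(\pi)=\sup_x\{V(x)-\pi\cdot x\}$. We call its minimizers *benchmark priors*.

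**Definition 1.** A **divergence preference** is a variational preference with $c=D_\phi(\cdot\|\mu)$, where $\mu$ has full support and $\phi:[0,\infty)\to[0,\infty]$ is convex and lower semicontinuous with $\phi(1)=0$.

Subjective expected utility (SEU) is the case in which $\phi$ is infinite away from $1$.

### 2.2 Information Constraints as Markets

Let $I\subseteq\Delta(S)$ be nonempty, closed, and convex. We say that $f$ *can be traded for $g$ under $I$* if
$$
\sum_s\pi(s)f(s)\succsim\sum_s\pi(s)g(s)\quad\text{for every }\pi\in I.
$$
Both sides are lotteries. If $I=\{\pi\}$, the DM faces a complete market at prices $\pi$, with payoffs measured in utility. If $I$ is the $\beta$-event $I_E^\beta=\{\pi:\pi(E)=\beta\}$, she can buy or sell bets on $E$ at price $\beta$, with free disposal.

**Definition 2.** The **hedged preference** $\succsim_I$ is defined as follows: $f\succsim_I g$ if, whenever $g$ can be traded under $I$ for an act strictly better than a lottery $\ell$, so can $f$. The set $I$ is **viable** if $\succsim_I$ ranks some pair strictly. An act is **chosen at $\pi$** if it is weakly preferred to every act for which it can be traded under $\{\pi\}$.

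**Proposition 1.** *For a variational preference, $\succsim_I$ is represented by*
$$
V_I(x)=\min_{\pi\in I}\{\pi\cdot x+c(\pi)\}.
$$
*In particular, $I$ is viable if and only if $c$ is finite somewhere on $I$.*

For viable $I$, the benchmark priors of $\succsim_I$ are therefore the minimizers of $c$ on $I$. This is DKT's Inertial Updating with $c$ as the distance.

### 2.3 Proportional Updating Is Not Enough

For a divergence preference, Jensen's inequality shows that Jeffrey's (1965) update
$$\beta\,\mu(\cdot|E)+(1-\beta)\,\mu(\cdot|E^c)$$
minimizes $c$ on $I_E^\beta$. DKT call this rule Extended Bayesian Updating. Their converse covers the region where $\pi(s)\le\mu(s)/(\mu(s)+\min_t\mu(t))$ for all $s$. It cannot be extended to the whole simplex.

**Proposition 2.** *There is a variational preference on four states that is not a divergence preference, although its penalty is a sum of differentiable, strictly convex functions of single coordinates and is minimized on every $\beta$-event by Jeffrey's update of its unique benchmark prior.*

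The reason is that two states cannot both be expensive in the same market. Their behavior at high prices can be compared only across markets.

## 3 Axiomatic Characterization

**Axiom 1 (Standard Postulates).** For all acts $f,g,h$, lotteries $\ell,\ell'$, and $\lambda\in(0,1)$:

- (i) *Weak Order:* $\succsim$ is complete, transitive, and nontrivial.
- (ii) *Continuity:* the sets of $a\in[0,1]$ with $af+(1-a)g\succsim h$, and with $h\succsim af+(1-a)g$, are closed.
- (iii) *Monotonicity:* if $f(s)\succsim g(s)$ for all $s$, then $f\succsim g$.
- (iv) *Weak Certainty Independence:* the ranking of $\lambda f+(1-\lambda)\ell$ and $\lambda g+(1-\lambda)\ell$ does not depend on $\ell$.
- (v) *Uncertainty Aversion:* if $f\sim g$, then $\lambda f+(1-\lambda)g\succsim f$.
- (vi) *Unboundedness:* if $\ell\succ\ell'$, there are lotteries $m,m'$ with $\frac12m+\frac12\ell'\succsim\ell$ and $\ell'\succsim\frac12m'+\frac12\ell$.
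- (vii) *No Null States:* every singleton is nonnull.

By MMR (Theorem 3 and Proposition 6), (i)–(vi) hold if and only if the preference is variational. The utility $u$ is unique up to a positive affine transformation.

We now formalize the inference described in the introduction.

**Definition 3.** For states $s,t$, possibly equal, and $\theta>0$, we say that **$s$ is revealed less than $\theta$ times as likely as $t$**, written $s\lhd_\theta t$, if there are an act $f$ chosen at $\pi$, an act $g$ chosen at $\pi'$, and a state $r\notin\{s,t\}$ such that
$$
\pi(r)>\pi'(r),\quad f(r)\succsim g(r),\qquad\text{and}\qquad \pi(s)<\theta\,\pi'(t),\quad g(t)\succ f(s).
$$

The first two conditions use $r$ as a yardstick: the DM holds at least as much of it where it costs more. The last two say that she still holds less of $s$ than of $t$, although the price ratio is below $\theta$.

**Axiom 2 (Consistent Odds).** For all $s,t\in S$:

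- (i) there is no $\theta>0$ with both $s\lhd_\theta t$ and $t\lhd_{1/\theta}s$;
- (ii) $s\lhd_\theta t$ fails for some $\theta>0$.

Part (i) is the substantive requirement, and any violation of it is witnessed by four choices. Part (ii) says that no state is infinitely less likely than another.

Extended Bayesian Updating says that the price ratio at which two states are equally good bargains does not depend on their total price. Consistent Odds extends this invariance to prices quoted in different markets. It mentions neither a prior nor separability.

**Theorem 1.** *Suppose $|S|\ge4$. A preference satisfies Axioms 1 and 2 if and only if it is a divergence preference.*

If every singleton $\{\pi\}$ is also required to be viable, then $\phi$ is finite on $[0,1/\min_s\mu(s)]$, which contains all arguments that occur in (1).

**Proposition 3.** *Suppose $|S|\ge4$, and fix $u$ for a divergence preference that is not SEU. If there is only one benchmark prior, it is $\mu$. Given $\mu$, the function $\phi$ is unique up to a multiple of $y-1$ on the open interval $R$ of ratios $\pi(s)/\mu(s)$, where $s\in S$ and $\pi$ is in the relative interior of $\{c<\infty\}$.*

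The requirement of four states is sharp.

**Proposition 4.** *If $|S|=3$, some preference satisfies Axioms 1 and 2 but is not a divergence preference.*

## 4 Hedging on $\beta$-Events

In this section, $E$ is a nonempty proper event and $\beta\in(0,1)$. We write $\succsim_E^\beta$ for $\succsim_{I_E^\beta}$.

Divergence preferences generally violate the Sure-Thing Principle, because payoffs outside $E$ affect the probability that the DM assigns to $E$. A market for bets on $E$ fixes that probability.

**Axiom 3 (Hedged Sure-Thing Principle).** For all $E,\beta$ and acts $f,g,h,h'$,
$$
fEh\succsim_E^\beta gEh\iff fEh'\succsim_E^\beta gEh'.
$$

**Proposition 5.** *Suppose $|S|\ge4$, the preference is variational, and $\{\pi\}$ is viable for every full-support $\pi$. Then Axiom 3 holds if and only if there are functions $c_s$ such that $c(\pi)=\sum_sc_s(\pi(s))$ for all full-support $\pi$.*

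### 4.1 Characterizing $\alpha$-Divergence Preferences

For $\alpha\in\mathbb R$, let
$$
\phi_\alpha(y)=\frac{y^\alpha-\alpha y+\alpha-1}{\alpha(\alpha-1)},
$$
with the limits $\phi_1(y)=y\log y-y+1$ and $\phi_0(y)=y-1-\log y$ (Cressie and Read, 1984). An **$\alpha$-divergence preference** has $\phi=\eta\phi_\alpha$ for some $\eta\in(0,\infty]$, where $\eta=\infty$ means SEU.

Fix a lottery $\ell_0$ and normalize $u(\ell_0)=0$. For $\lambda\in(0,1]$, let $f^\lambda=\lambda f+(1-\lambda)\ell_0$. For $\lambda>1$, let $f^\lambda$ be any act $g$ such that $g^{1/\lambda}$ is statewise indifferent to $f$. Thus $f^\lambda$ multiplies the stakes of $f$ by $\lambda$.

**Axiom 4 (Price–Stake Equivalence).** Whenever $I_E^\beta$ and $I_E^{\beta'}$ are viable, there is $\lambda>0$ such that, for all $f,g,h,h'$,
$$
fEh\succsim_E^\beta gEh\iff f^\lambda Eh'\succsim_E^{\beta'}g^\lambda Eh'.
$$

A change in the price of $E$ can thus be offset by a change in the stakes. This is a counterpart of DKT's Scale Invariance. It implies Axiom 3, since the right side does not involve $h$.

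**Axiom 5 (Valuable Bets).** If $\ell\succ\ell'$, then $\ell\{s\}\ell'\succ\ell'$ for every $s$.

**Theorem 2.** *Suppose $|S|\ge4$. A preference satisfies Axioms 1, 4, and 5 if and only if it is an $\alpha$-divergence preference for some $\alpha\in\mathbb R$. One can take $\lambda=(\beta'/\beta)^{\alpha-1}$.*

Consistent Odds is not assumed here; it follows.

### 4.2 Characterizing Monotone Mean–Variance Preferences

Monotone mean–variance preferences are the case $\alpha=2$. They agree with $\mathbb E_\mu[u(f)]-\operatorname{Var}_\mu(u(f))/(2\eta)$ on the region where that criterion is monotone. Multiplier preferences are the case $\alpha=1$.

**Corollary 1.** *Suppose $|S|\ge4$ and Axioms 1 and 5 hold.*

- *(i) The preference is monotone mean–variance if and only if Axiom 4 holds with $\lambda=\beta'/\beta$.*
- *(ii) It is a multiplier preference if and only if Axiom 4 holds with $\lambda=1$.*

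## 5 Arbitrary State Spaces

Now let $S$ be any set with an algebra of events, and let acts be measurable and finite-valued. MMR's theorem still gives (2) under Axiom 1(i)–(vi), with finitely additive probabilities and the weak* topology.

If $\pi$ vanishes on $\mu$-null events, define $D_\phi(\pi\|\mu)$ as the supremum of $\sum_{A\in\Pi}\mu(A)\phi(\pi(A)/\mu(A))$ over finite partitions $\Pi$ into events of positive $\mu$-probability. Otherwise set it to $\infty$.

**Axiom 6 (Unique Benchmark).** There is only one probability $\mu$ such that $\int f\,d\mu\succsim f$ for all $f$.

This says that $c$ has one minimizer. It holds for a divergence whenever $\phi$ vanishes only at $1$.

Call a finite partition *admissible* if it has at least four cells and none is null.

**Theorem 3.** *Suppose an admissible partition exists and Axioms 1(i)–(vi) and 6 hold. Then $c=D_\phi(\cdot\|\mu)$ for some $\phi$ as in Definition 1 if and only if, for each admissible $\Pi$, the restriction of $\succsim$ to $\Pi$-measurable acts satisfies Consistent Odds.*

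Atoms are permitted. The proof also shows that the minimum in (2) is attained at a probability with a finite-valued density, for which the penalty is the usual integral $\int\phi(d\pi/d\mu)\,d\mu$.

## 6 Related Literature

The closest result is that of Blier-Wong, Lauzier, and Van Oosten (2026). Their Fair-Coin Compensation axiom identifies, among law-invariant risk measures, the optimized certainty equivalents of Ben-Tal and Teboulle (2007), whose dual form is (1). They also characterize mean–variance, expected shortfall, and entropic risk measures. They note, as DKT do, that MMR give no separate axioms for divergence preferences. We derive the reference probability and law invariance from preferences, and we allow atoms. Černý, Ruf, and Schweizer (2026) represent divergence preferences as cash-invariant hulls of expected utility, taking the functional form as given.

Our results leave two variants untreated. MMR also allow state-dependent weights on $\phi$. Such penalties fall under Proposition 5, but we do not single them out. On infinite spaces, we do not cover preferences with several benchmark priors.

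From DKT we take the use of $\beta$-events, the identification of all components of a distance from one state, and the passage from scale invariance to a power function. Their Theorem 3 assumes separability, differentiability, and strict convexity. Their Theorem 4 starts from an $f$-divergence and varies the prior. We need none of these assumptions. Deriving a sum form from locality goes back to Shore and Johnson (1980) and Csiszár (1991), who study inference rules; Csiszár also obtains power families from scale invariance. Trésor, van de Laar, and de Vries (2026) give recent axioms for $f$-divergences in inference.

Supporting prices are interpreted as beliefs by Rigotti, Shannon, and Strzalecki (2008). Epstein (2000), Kubler, Selden, and Wei (2014), and Echenique and Saito (2015) use comparisons of prices and holdings to test probabilistic sophistication or expected utility. Definition 3 is in that tradition, and its yardstick state resembles the tradeoff method of Wakker (1989). The recombination property in the proof of Theorem 2 is the rectangularity of Epstein and Schneider (2003).

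## Appendix A: Proofs

We identify acts with utility vectors and write $p,q$ for distributions. Let $n=|S|$, let $H=\{p\in\mathbb R^S:\sum_ip_i=1\}$, and extend $c$ by $\infty$ outside $\Delta(S)$. Let $\Omega$ and $K$ be the relative interior and the closure of $\operatorname{dom}c$. The derivative along $e_i-e_j$ is $D_{ij}$, taken in the sense of distributions when necessary.

We use four facts from Rockafellar (1970):

- Closed convex functions whose domains have the same relative interior, and which agree there, are equal (Corollary 7.3.4).
- A full-dimensional closed convex set is the intersection of its supporting half-spaces at boundary points with a unique supporting hyperplane (Theorem 18.8).
- A proper convex function has subgradients throughout the relative interior of its domain (Theorem 23.4).
- Subdifferentials add when the relative interiors of the domains meet (Theorem 23.8).

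### A.1 Proof of Proposition 1

By definition, $\succsim_I$ is represented by
$$\tilde V(x)=\sup\{V(y):q\cdot y\le q\cdot x\text{ for all }q\in I\}.$$
For any such $y$ and any $q\in I$, we have $V(y)\le q\cdot x+c(q)$. Hence $\tilde V\le V_I$.

Conversely, let $G(d)=\min\{p\cdot x+c(p):q\in I,\ p-q=d\}$. By compactness, $G$ is closed, proper, and convex. Biconjugation gives
$$
V_I(x)=G(0)=\sup_z\inf_d\{G(d)+z\cdot d\}=\sup_zV\big(x+z-\max_{q\in I}q\cdot z\big).
$$
Under $I$, $x$ can be traded for each argument on the right. Hence $V_I\le\tilde V$. ∎

In particular, $x$ is chosen at $p$ if and only if $V(x)=p\cdot x+c(p)$, that is, $-x\in\partial c(p)$. Subdifferentials of $c$ are invariant under adding constants. Therefore $s\lhd_\theta t$ holds if and only if there are $z\in\partial c(p)$, $z'\in\partial c(q)$, and $r\notin\{s,t\}$ with
$$
p_r>q_r,\qquad z_s-z_r>z'_t-z'_r,\qquad p_s<\theta q_t.\tag{3}
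$$

### A.2 Proof of Proposition 2

Take
$$c(p)=\sum_{i=1}^4(p_i-\tfrac14)^2+\max\{p_1-\tfrac12,0\}^2.$$
On a $\beta$-event, the sum is minimized by spreading mass evenly within $E$ and within $E^c$. If state $1$ is alone in its cell, the last term is constant. Otherwise even spreading gives $p_1\le\frac12$, so it minimizes the last term too.

The only benchmark prior is uniform. A divergence from the uniform prior is symmetric in the states, and $c$ is not. ∎

### A.3 Proof of Theorem 1

**Lemma 1.** *Suppose $n\ge4$, $\Omega$ is open in $H$, and $D_{ij}D_{kl}c=0$ on $\Omega$ whenever $i,j,k,l$ are distinct. Then $c(p)=\sum_ic_i(p_i)$ on $\Omega$, where each $c_i$ is locally the sum of a convex and a smooth function. Moreover, $c_i''(p_i)=D_{ij}D_{ik}c$ for distinct $i,j,k$.*

*Proof.* Since $D_{ij}(D_{ik}-D_{il})c=D_{ij}D_{lk}c=0$, the distribution $T_i=D_{ij}D_{ik}c$ does not depend on the choice of $j,k$. For distinct $k,l\ne i$, choosing $j\notin\{i,k,l\}$ shows that $D_{kl}T_i=0$. The sets $\{p\in\Omega:p_i=a\}$ are convex, so $T_i$ is a distribution in $p_i$ alone. Let $c_i$ be a second antiderivative of it.

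The difference $c-\sum_ic_i(p_i)$ is annihilated by every $D_{ij}D_{ik}$ and $D_{ij}D_{kl}$ with distinct indices. It is thus also annihilated by $D_{ij}^2=D_{ij}D_{ik}+D_{ji}D_{jk}$. Hence it is affine, and we absorb it into the $c_i$.

Finally, fix $k\ne i$ and use $(p_j)_{j\ne k}$ as local coordinates. Average $c=\sum_jc_j$ against a smooth, compactly supported density in the coordinates $j\ne i,k$. The left side becomes a convex function of $p_i$. The right side becomes $c_i$ plus a smooth function. ∎

**Sufficiency.** Assume Axioms 1 and 2. If $\operatorname{dom}c$ is a point, the preference is SEU with a full-support prior, and we are done. Assume otherwise.

Axiom 2(i), with $s=t$ and $\theta=1$, gives the following for all $z\in\partial c(p)$ and $z'\in\partial c(q)$:
$$
p_r>q_r\ \text{ and }\ p_s<q_s\quad\Longrightarrow\quad z_s-z_r\le z'_s-z'_r.\tag{4}
$$

**Step 1.** *$\Omega$ is open in $H$.*

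Let $\Lambda$ be the linear space parallel to $\Omega$. Subdifferentials are invariant under adding elements of $\Lambda^\perp$. Let $T$ be the set of coordinates that vary on $\Omega$, and choose $d\in\Lambda$ with support $T$.

If $d_r>0>d_s$, apply (4) to $q\in\Omega$ and $p=q+\varepsilon d$. Since any multiple of $w\in\Lambda^\perp$ may be added to $z$, we must have $w_s=w_r$. Thus $e_r-e_s\in\Lambda$. These vectors span all zero-sum vectors supported on $T$, so it remains to show that $T=S$.

Suppose $s\notin T$. Then $p_s$ equals a constant $m$ on $\Omega$, and $m>0$ because $s$ is nonnull. Also $e_s\in\Lambda^\perp$. Take distinct $r,t\in T$, $q\in\Omega$, and $p=q+\varepsilon(e_r-e_t)\in\Omega$. Choose $\theta$ with $m/q_t<\theta<m/p_t$. In (3), making $z_s$ large gives $s\lhd_\theta t$, while making $z'_s$ very negative gives $t\lhd_{1/\theta}s$. This contradicts Axiom 2.

**Step 2.** *$K=\{p\in H:L_i\le p_i\le U_i\text{ for all }i\}$, where $[L_i,U_i]$ is the range of $p_i$ on $K$.*

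Let $p^*$ be a boundary point with a unique supporting hyperplane in $H$. Its outward normal $w$ is nonconstant and is unique up to positive factors and additive constants.

Let $p^N$ minimize $\frac12\|p-p^*-w\|^2+c(p)/N$. As $N\to\infty$, every limit point of $p^N$ is a nearest point of $K$ to $p^*+w$. Hence $p^N\to p^*$. Moreover, $z^N=N(p^*+w-p^N)$ belongs to $\partial c(p^N)$, and $z^N/N\to w$.

Suppose $w_s>w_r$. Then $z^N_s-z^N_r\to\infty$. By (4), no $q\in\Omega$, and hence no $q\in K$, has both $q_r<p^*_r$ and $q_s>p_s^*$. In the $(s,r)$-plane, separate the projection of $K$ from this open quadrant. This gives an outward normal $ae_s-be_r$ at $p^*$, with $a,b\ge0$ not both zero. By uniqueness, we may take $w=ae_s-be_r$.

If $a,b>0$, take two further states $k,l$. Since $w_s>w_k$, the same argument shows that $w$ is constant outside $\{s,k\}$. But $w_r<w_l$, a contradiction. So $w$ is a positive multiple of $e_s$ or of $-e_r$. The corresponding half-spaces cut out $K$, which proves the claim.

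Write $J_i=(L_i,U_i)$. Then $\Omega=H\cap\prod_iJ_i$.

**Step 3.** *On $H$, $c(p)=\sum_ic_i(p_i)$, where $c_i$ is closed and convex and $J_i\subseteq\operatorname{dom}c_i\subseteq[L_i,U_i]$.*

By (4), $D_{sr}c$ is nondecreasing along every zero-sum direction $d$ with $d_s>0>d_r$. Its derivative along $d$ is therefore a nonnegative distribution. Let $s,r,k,l$ be distinct. Letting $d\to\pm(e_k-e_l)$ gives $D_{kl}D_{sr}c=0$. Letting $d\to e_s-e_k$ gives $D_{sk}D_{sr}c\ge0$.

Lemma 1 now gives convex components on the intervals $J_i$. Extend each to a closed convex function that is infinite outside $[L_i,U_i]$. By Step 2 and closedness, their sum equals $c$ on $H$.

**Step 4.** *Marginal penalties in different states can be compared.*

Call $a\in[L_i,U_i]$ *free for $i$* if some $p\in H$ has $p_i=a$ and $p_k\in J_k$ for all $k\ne i$. Every point of $J_i$ is free.

Let $s\ne t$, and let $a$ and $b$ be free for $s$ and $t$, respectively. We claim that
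$$
\zeta\in\partial c_s(a),\quad\zeta'\in\partial c_t(b),\quad\zeta>\zeta',\quad a<\theta b\quad\Longrightarrow\quad s\lhd_\theta t.\tag{5}
$$
Fix $r\notin\{s,t\}$ and consider the open intervals
$$
G_s=1-a-\sum_{k\ne s,r}J_k,\qquad G_t=1-b-\sum_{k\ne t,r}J_k .
$$
Each meets $J_r$, by freeness. They also meet each other. Indeed, because there is a fourth state,
$$
b+L_s+\sum_{k\ne s,t,r}L_k<a+U_t+\sum_{k\ne s,t,r}U_k,
$$
and the same holds with $(a,s)$ and $(b,t)$ exchanged. Thus $J_r\cap G_s\cap G_t$ is a nonempty open interval.

In this interval, choose a point $\gamma$ at which $c_r$ is differentiable and a slightly larger point $\gamma'$. There are $p,q\in H$ with $(p_s,p_r)=(a,\gamma')$, $(q_t,q_r)=(b,\gamma)$, and all other coordinates in their intervals $J_k$. Form $z\in\partial c(p)$ and $z'\in\partial c(q)$ from subgradients of the components, with $z_s=\zeta$ and $z'_t=\zeta'$. As $\gamma'\downarrow\gamma$, we have $z_r\to z'_r$. So (3) holds for $\gamma'$ close to $\gamma$, which proves (5).

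**Step 5.** *One state can serve as a ruler for all the others.*

Let $W^-=1-\sum_iL_i$ and $W^+=\sum_iU_i-1$. Both are positive. The widths $U_i-L_i$ are at most $\min\{W^-,W^+\}$, and their sum is $W^-+W^+$.

The endpoint $U_i$ fails to be free exactly when $U_i-L_i=W^-$. The endpoint $L_i$ fails to be free exactly when $U_i-L_i=W^+$. An endpoint that is not free is attained at only one point of $K$, so it does not define a facet. Consequently,
$$
\text{the inequalities at free endpoints suffice to cut out }K\text{ in }H.\tag{6}
$$

For $\tau$ outside a countable set, each function $a\mapsto\tau a-c_i(a)$ has a unique maximizer $P_i(\tau)=(c_i^*)'(\tau)$, where $*$ denotes convex conjugation. We consider only such $\tau$. The functions $P_i$ are nondecreasing. Call $i$ *capped* at $\tau$ if $P_i(\tau)=U_i$ and $U_i$ is not free. Call it *floored* if $P_i(\tau)=L_i$ and $L_i$ is not free.

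We claim that there is a state $o$ such that all states are capped whenever $o$ is capped, and all are floored whenever $o$ is floored. A state with two free endpoints has this property vacuously. If there is no such state, every width equals $\min\{W^-,W^+\}$, and $n>2$ forces $W^-\ne W^+$. If $W^-<W^+$, all lower endpoints are free and no upper endpoint is. The sets $\{\tau:P_i(\tau)=U_i\}$ are upward closed and hence nested, and we take $o$ with the smallest one. The other case is symmetric.

**Step 6.** *The functions $P_i$ are proportional, apart from caps and floors.*

Suppose that $s\ne t$ and that, at $\tau$, $s$ is not capped and $t$ is not floored. We first show that
$$
P_s(\tau)<\theta P_t(\tau)\quad\Longrightarrow\quad s\lhd_\theta t.\tag{7}
$$
If $P_s(\tau)<U_s$, take $a\in J_s$ slightly larger. Its subgradients exceed $\tau$, by uniqueness of the maximizer. Otherwise $a=U_s$ is free and has subgradient $\tau+1$. Similarly, there is a free $b$ at or slightly below $P_t(\tau)$ with a subgradient below $\tau$. Now (5) gives (7).

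Let $\kappa_{st}=\inf\{\theta:s\lhd_\theta t\}$, with $\inf\emptyset=\infty$. Then $s\lhd_\theta t$ holds exactly when $\theta>\kappa_{st}$. Axiom 2 says that $\kappa_{st}>0$ and $1/\kappa_{ts}\le\kappa_{st}$. Set $m_o=1$ and, for $t\ne o$, choose $m_t\in(0,\infty)$ with
$$1/\kappa_{ot}\le m_t\le\kappa_{to}.$$

Define $\rho(\tau)=\max_t1/m_t$ if $o$ is capped, $\rho(\tau)=0$ if $o$ is floored, and $\rho(\tau)=P_o(\tau)$ otherwise. This function is bounded, nonnegative, and nondecreasing. For every $t$,
$$
m_t\rho(\tau)\le P_t(\tau)\ \text{ unless $t$ is capped},\qquad m_t\rho(\tau)\ge P_t(\tau)\ \text{ unless $t$ is floored}.\tag{8}
$$
When $o$ is capped or floored, this follows from Step 5. Otherwise it is trivial for $t=o$, and for $t\ne o$ it follows from (7), since neither $t\lhd_{m_t}o$ nor $o\lhd_{1/m_t}t$ holds.

**Step 7.** *The penalty is a divergence.*

Let $\psi$ be the closed convex function with $\psi^*(\tau)=\int_0^\tau\rho$. Its domain lies in $[0,\infty)$. Put $\hat c_t(a)=m_t\psi(a/m_t)$, so that $(\hat c_t^*)'=m_t\rho$ almost everywhere.

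Fix $a\in J_t$. By (8), $m_t\rho(\tau)-a$ and $P_t(\tau)-a$ have the same sign. Hence $\hat c_t^*(\tau)-a\tau$ and $c_t^*(\tau)-a\tau$ have the same minimizers over $\mathbb R$. That is, $\partial\hat c_t(a)=\partial c_t(a)$. So $\hat c_t-c_t$ is constant on $J_t$.

If $U_t$ is free, (8) gives $m_t\rho\le U_t$ throughout, so $\hat c_t$ is infinite above $U_t$. Likewise, it is infinite below a free $L_t$. By (6), the domain of $\sum_t\hat c_t(p_t)$ in $H$ lies between $\Omega$ and $K$. By closedness, this sum equals $c$ plus a constant on $H$.

Let $m=\sum_tm_t$, $\mu_t=m_t/m$, and $\phi(y)=m\psi(y/m)$. The sum is then $D_\phi(p\|\mu)$. By Jensen's inequality its minimum is $\phi(1)$, so the constant is $\phi(1)$. Since $\operatorname{dom}c$ contains a point other than $\mu$, the point $1$ is interior to $\operatorname{dom}\phi$. Subtracting from $\phi$ a supporting affine function at $1$ gives $\phi\ge0$, $\phi(1)=0$, and $c=D_\phi(\cdot\|\mu)$.

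**Necessity.** A divergence preference is variational. No state is null, since $V(-e_s)\le-\mu_s<0$.

Suppose (3) holds. Then $\operatorname{dom}c$ is not a point, so $1$ is interior to $\operatorname{dom}\phi$ and the sum rule applies. After adding constants to $z$ and $z'$, we have $z_i\in\partial\phi(p_i/\mu_i)$ and $z'_i\in\partial\phi(q_i/\mu_i)$ for all $i$. Since $p_r>q_r$, we get $z_r\ge z'_r$, and so $z_s>z'_t$. Hence $p_s/\mu_s\ge q_t/\mu_t$.

Together with $p_s<\theta q_t$, this shows that $s\lhd_\theta t$ implies $\mu_s<\theta\mu_t$. Both parts of Axiom 2 follow. ∎

### A.4 Proof of Proposition 3

The first claim holds because $c(\mu)=0$. As above, $1$ is interior to $\operatorname{dom}\phi$. So $\Omega$ is open in $H$ and contains $\mu$.

If $g$ is the difference of two representing functions, then $\sum_i\mu_ig(p_i/\mu_i)=0$ on $\Omega$. Applying $D_{ij}D_{ik}$ gives $g''=0$ on $J_i/\mu_i$. These open intervals all contain $1$, and their union is $R$. Thus $g$ is affine on $R$, with $g(1)=0$. ∎

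### A.5 Proof of Proposition 4

On $\Delta(S)$, let
$$c(p)=\sum_i(p_i-\tfrac13)^2+\varepsilon\big((p_1p_2p_3)^2-3^{-6}\big).$$
For small $\varepsilon>0$, this function is convex and $D_{ij}D_{ik}c>0$ for distinct $i,j,k$. By symmetry, its minimum is zero.

Suppose $p_r>q_r$ and $p_s<q_s$, and let $k$ be the third state. Then $q-p$ is a positive combination of $e_s-e_k$ and $e_k-e_r$, so $D_{sr}c(p)\le D_{sr}c(q)$. Up to constants, a subgradient is the gradient of the polynomial minus a nonnegative vector supported on the zero coordinates. Since $p_r>0$ and $q_s>0$, (4) follows.

Exchanging coordinates $s$ and $t$ in $(q,z')$ now shows that (3) requires $p_s\ge q_t$, and hence $\theta>1$. So Axiom 2 holds. Axiom 1 is immediate.

Every separable function is annihilated by $D_{12}D_{13}D_{23}$. In the coordinates $a=p_1$ and $b=p_2$, this operator is $(\partial_a-\partial_b)\partial_a\partial_b$. It maps the top-degree term $\varepsilon a^2b^2(a+b)^2$ of $c$ to a cubic whose $b^3$ coefficient is $8\varepsilon$. So $c$ is not separable, and hence is not a divergence. ∎

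### A.6 Proof of Proposition 5

Assume Axiom 3. Fix $E$ and a viable $\beta$, and write $V_\beta$ for $V_{I_E^\beta}$. Then $V_\beta(x+a1_E)=V_\beta(x)+a\beta$. Define
$$W_\beta(x_E)=\big(V_\beta(xE0)-V_\beta(0)\big)/\beta.$$
Replacing $x$ on $E$ by the constant $W_\beta(x_E)$ leaves $V_\beta$ unchanged when the payoff outside $E$ is zero. By Axiom 3, the same is true for any payoff outside $E$. Hence
$$V_\beta(x)=\beta W_\beta(x_E)+V_\beta(0Ex).$$
Conjugating gives, for $q\in\Delta(E)$ and $q'\in\Delta(E^c)$,
$$
c(\beta q+(1-\beta)q')=\beta k_\beta(q)+b_\beta(q'),\qquad k_\beta(q)=\sup_{x_E}\{W_\beta(x_E)-q\cdot x_E\},\tag{9}
$$
where $k_\beta$ and $b_\beta$ take values in $(-\infty,\infty]$. So far we have used only that $\beta$ is viable.

Now let $\Omega=\operatorname{int}\Delta(S)$ and $E=\{i,j\}$. By (9), mixed differences of $c$ along $e_i-e_j$ and $e_k-e_l$ vanish for $k,l\notin E$. Lemma 1 gives the sum form.

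Conversely, since $c$ is closed and convex, $V_\beta$ can be computed as an infimum over the full-support elements of $I_E^\beta$. If $c$ is separable there, this infimum is a function of $x_E$ plus a function of $x_{E^c}$. Axiom 3 follows. ∎

### A.7 Proofs of Theorem 2 and Corollary 1

**Sufficiency.** Let $\mu$ be any minimizer of $c$. Axiom 5 gives $0<V(e_s)\le\mu_s$, so $\mu$ has full support. If $\operatorname{dom}c=\{\mu\}$, the preference is SEU. Assume otherwise.

**Step 1.** *Conditional penalties are proportional.*

Axiom 4 implies Axiom 3, so (9) holds for viable $\beta$. Applying Axiom 4 to $x_E$ and the constant $W_\beta(x_E)$ gives $W_{\beta'}(\lambda x_E)=\lambda W_\beta(x_E)$. Hence
$$
k_{\beta'}=\lambda(\beta,\beta')\,k_\beta.\tag{10}
$$
Let $F$ be the set of full-support elements of $\operatorname{dom}c$. By (9) and (10), applied to both $E$ and $E^c$, the set $F$ is closed under *recombination*. That is, the probability of $E$, the conditional on $E$, and the conditional on $E^c$ may be taken from three different elements of $F$.

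**Step 2.** *$F=\operatorname{int}\Delta(S)$.*

By convexity, some $p\in F$ has $p_i\ne\mu_i$ for some $i$. Recombining on $\{i\}$ gives $\mu+a(e_i-\mu)\in F$ for some $a\ne0$. This point differs from $\mu$ on every nonempty proper event.

Now fix any two states $i,j$, and let $\beta_1<\beta_2$ be two values of $p_i+p_j$ on $F$. Let $y$ be any value of $p_i/(p_i+p_j)$ on $F$. By recombination, $F$ contains points with $(p_i,p_j)=\beta_1(y,1-y)$ and with $(p_i,p_j)=\beta_2(y,1-y)$. Recombining on $\{i\}$, we may raise coordinate $i$ of the first point to $\beta_2y$ while shrinking its other coordinates proportionally. This multiplies $p_i/p_j$ by at least $\beta_2/\beta_1$.

So $p_i/p_j$ is unbounded on $F$. By symmetry and convexity, it takes every positive value. By recombination, any transfer between two states that preserves full support keeps a point in $F$. Finitely many such transfers lead from $\mu$ to any full-support distribution.

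**Step 3.** *The marginal penalties are powers or logarithms.*

By Proposition 5 and Lemma 1, $c=\sum_ic_i$ on $F$, with each $c_i$ locally the sum of a convex and a smooth function. Let $g_i$ and $g_i^-$ be the right and left derivatives of $c_i$. An affine $c$ would have a minimizer without full support, so some $g_i$ is nonconstant.

Fix that $i$, any $j\ne i$, and a three-state event $E$ containing both. Differentiating (10) along $e_i-e_j$ gives
$$
g_i(ta)-g_j^-(tb)=\lambda(\beta,t\beta)\,\big(g_i(a)-g_j^-(b)\big)\tag{11}
$$
for $a,b>0$, $a+b<\beta<1$, and $0<t\le1$.

The last factor is nonzero for some such $(a,b)$. By (11), it is then nonzero at arbitrarily small multiples of $(a,b)$. Thus $\lambda(\beta,t\beta)$ does not depend on $\beta\in(0,1)$; call it $A(t)>0$.

Now (11) equates $g_i(ta)-A(t)g_i(a)$ with $g_j^-(tb)-A(t)g_j^-(b)$ whenever $a+b<1$. Both are therefore equal to a constant $B(t)$. Since $g_i$ is nonconstant, it determines $A$ and $B$. These functions are thus measurable and independent of $j$. Taking right limits, we obtain for every state $s$
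$$
g_s(ta)=A(t)g_s(a)+B(t),\qquad 0<a<1,\quad 0<t\le1.
$$
Applying this twice to $g_i$ gives $A(tt')=A(t)A(t')$ and $B(tt')=A(t)B(t')+B(t)$. Hence $A(t)=t^{\alpha-1}$ for some $\alpha$.

If $\alpha\ne1$, exchanging $t$ and $t'$ gives $B(t)=d(1-t^{\alpha-1})$ for a constant $d$. Then $g_s(a)=d+\nu_sa^{\alpha-1}$ for constants $\nu_s$. If $\alpha=1$, then $B(t)=\eta\log t$ and $g_s(a)=\nu_s+\eta\log a$.

In both cases, the first-order condition at $\mu$ makes $g_s(\mu_s)$ independent of $s$. Therefore $g_s(a)=d'+\eta\,\phi_\alpha'(a/\mu_s)$ for constants $d'$ and $\eta\ne0$. Integration and closedness give $c=\eta D_{\phi_\alpha}(\cdot\|\mu)$. Since $c\ge0$, we have $\eta>0$.

**Necessity.** Axiom 5 holds because the only zero of $c$ has full support. Under SEU, only $\beta=\mu(E)$ is viable, and Axiom 4 holds with $\lambda=1$.

For finite $\eta$, direct substitution shows that $\eta\sum_{s\in E}\mu_s\phi_\alpha(\beta q_s/\mu_s)$ equals $\beta^\alpha G(q)$ plus a function of $\beta$, where $G$ does not depend on $\beta$. This includes the cases $\alpha=0$ and $\alpha=1$. Acts that agree outside $E$ are therefore ranked by
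$$\min_{q\in\Delta(E)}\{q\cdot x_E+\beta^{\alpha-1}G(q)\}.$$
So Axiom 4 holds with $\lambda=(\beta'/\beta)^{\alpha-1}$.

This also proves necessity in Corollary 1. For sufficiency, SEU belongs to both classes. Otherwise Step 3 gives $\lambda(\beta,t\beta)=t^{\alpha-1}$, so the two prescribed values of $\lambda$ force $\alpha=2$ and $\alpha=1$, respectively. ∎

### A.8 Proof of Theorem 3

By (2), an event is null exactly when every element of $\operatorname{dom}c$ vanishes on it. We identify events that differ by a null event. Any two admissible partitions then have an admissible common refinement.

The restriction to an admissible $\Pi$ satisfies Axiom 1 and has penalty
$$c_\Pi(q)=\min\{c(p):p|_\Pi=q\}.$$
Its only minimizer is $\mu|_\Pi$. By conjugacy, $c(p)=\sup_\Pi c_\Pi(p|_\Pi)$ if $p$ vanishes on null events, and $c(p)=\infty$ otherwise.

**Sufficiency.** Theorem 1 gives $c_\Pi=D_{\phi_\Pi}(\cdot\|\mu|_\Pi)$. In particular, $\mu$ is positive on every nonnull event. If every restriction is SEU, take $\phi$ infinite away from $1$. Otherwise fix a partition on which the preference is not SEU and consider only its refinements. Normalize each $\phi_\Pi$ to have right derivative zero at $1$, and let $R_\Pi$ be the interval in Proposition 3.

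Suppose $\Pi'$ refines $\Pi$. By Jensen's inequality, proportional splitting is a cheapest extension of a distribution from $\Pi$ to $\Pi'$. So $\phi_{\Pi'}$ also represents $c_\Pi$. Proportional splitting preserves likelihood ratios, so $R_\Pi\subseteq R_{\Pi'}$. By Proposition 3, the two functions agree on $R_\Pi$. They therefore define one convex function on $R=\bigcup_\Pi R_\Pi$. Let $\phi$ be its closure, infinite outside the closure of $R$.

A distribution in the relative interior of $\operatorname{dom}c_\Pi$ has all its ratios in $R$. Conversely, if all its ratios lie in $R$, they lie in $R_{\Pi'}\subseteq\operatorname{int}\operatorname{dom}\phi_{\Pi'}$ for some refinement $\Pi'$, so the distribution is in that relative interior. Thus the domains of $c_\Pi$ and $D_\phi(\cdot\|\mu|_\Pi)$ have the same relative interior, and the functions agree there. They are equal by closedness. Divergences increase under refinement, so taking suprema gives $c=D_\phi(\cdot\|\mu)$.

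**Necessity.** If $c=D_\phi(\cdot\|\mu)$, the null events are the $\mu$-null events, and $c_\Pi(q)\ge D_\phi(q\|\mu|_\Pi)$ by definition. By Jensen's inequality, the extension $\sum_{A\in\Pi}q(A)\mu(\cdot|A)$ attains this bound. Each restriction is therefore a divergence preference, and Theorem 1 applies. ∎

## References

Ben-Tal, A., and M. Teboulle (2007). An old-new concept of convex risk measures: The optimized certainty equivalent. *Mathematical Finance* 17.

Blier-Wong, C., J.-G. Lauzier, and Z. Van Oosten (2026). An axiomatic foundation for optimized certainty equivalents. arXiv:2611.22119.

Černý, A., J. Ruf, and M. Schweizer (2026). Cash-invariant hull representation of divergence preferences. arXiv:2607.03305.

Cressie, N., and T. Read (1984). Multinomial goodness-of-fit tests. *Journal of the Royal Statistical Society B* 46.

Csiszár, I. (1991). Why least squares and maximum entropy? *Annals of Statistics* 19.

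Dominiak, A., M. Kovach, and G. Tserenjigmid (2025). Inertial updating with general information. arXiv:2502.00958.

Echenique, F., and K. Saito (2015). Savage in the market. *Econometrica* 83.

Epstein, L. (2000). Are probabilities used in markets? *Journal of Economic Theory* 91.

Epstein, L., and M. Schneider (2003). Recursive multiple-priors. *Journal of Economic Theory* 113.

Hansen, L., and T. Sargent (2001). Robust control and model uncertainty. *American Economic Review* 91.

Jeffrey, R. (1965). *The Logic of Decision*. McGraw-Hill.

Kubler, F., L. Selden, and X. Wei (2014). Asset demand based tests of expected utility maximization. *American Economic Review* 104.

Maccheroni, F., M. Marinacci, and A. Rustichini (2006). Ambiguity aversion, robustness, and the variational representation of preferences. *Econometrica* 74.

Maccheroni, F., M. Marinacci, A. Rustichini, and M. Taboga (2009). Portfolio selection with monotone mean-variance preferences. *Mathematical Finance* 19.

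Rigotti, L., C. Shannon, and T. Strzalecki (2008). Subjective beliefs and ex ante trade. *Econometrica* 76.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Shore, J., and R. Johnson (1980). Axiomatic derivation of the principle of maximum entropy and the principle of minimum cross-entropy. *IEEE Transactions on Information Theory* 26.

Strzalecki, T. (2011). Axiomatic foundations of multiplier preferences. *Econometrica* 79.

Trésor, R., T. van de Laar, and B. de Vries (2026). Reformulation invariance and the axiomatic foundations of inference. arXiv:2606.21551.

Wakker, P. (1989). *Additive Representations of Preferences*. Kluwer.
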